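# Universality and undecidability for the spaces $B(q,G)$ of finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adem, Cohen and Torres Giese asked whether the spaces $B(q,G)$ of a finite group $G$ are aspherical. Okay showed that $B(2,G)$ is not aspherical for extraspecial $2$-groups of order at least $32$. We show that asphericity fails in an essentially arbitrary way, independently at each stage $q$. Given a prime $p$ and finite connected complexes $K_2,\dots,K_c$, we construct one finite metabelian $p$-group $G$ such that, for each $2\le q\le c$, a regular cover of $B(q,G)$ is homotopy equivalent to an infinite wedge of copies of $K_q$. It follows that asphericity of $B(q,G)$ is undecidable, and that the colimit of the abelian subgroups of a finite $p$-group can contain every finitely presented group. We also extend Okay's computation $\pi_1B(2,G)\cong G\times\mathbb Z/2$ to every $q$.

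## 1. Introduction

Let $G$ be a finite group with lower central series $G=\gamma_1G\ge\gamma_2G\ge\cdots$. For $q\ge2$, let $\mathcal N_q(G)$ be the set of subgroups $H$ with $\gamma_qH=1$. Adem, Cohen and Torres Giese [ACT] introduced the spaces
$$B(q,G)=\bigcup_{H\in\mathcal N_q(G)}BH\ \subseteq\ BG .$$
The preimage $E(q,G)\subseteq EG$ is a connected regular $G$-cover of $B(q,G)$, and it has the homotopy type of a finite complex. Put $T(q,G)=\pi_1E(q,G)$. By [ACT], $\pi_1B(q,G)$ is the colimit of the groups in $\mathcal N_q(G)$, so there is an exact sequence
$$1\to T(q,G)\to \operatorname*{colim}_{H\in\mathcal N_q(G)}H\xrightarrow{\ \psi\ } G\to1 .$$
They asked whether $B(q,G)$ is always aspherical, that is, a $K(\pi,1)$.

### 1.1. Previous results

- Okay [O14] gave the first counterexamples. If $S$ is extraspecial of order $2^{2n+1}$ with $n\ge2$, then $\pi_1B(2,S)\cong S\times\mathbb Z/2$, and $B(2,S)$ is not aspherical.
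- Okay [O15] extended the negative answer to odd primes and to further classes of groups. For $S$ extraspecial of order $p^{2n+1}$ with $n\ge 2$, one has $T(2,S)\cong\mathbb Z/p$, and the universal cover of $B(2,S)$ is homotopy equivalent to a finite wedge of $n$-spheres [O15, O18].
- Antolín-Camarena and Villarreal [AV] found by computer that $T(2,S_5)$ has torsion, so that $B(2,S_5)$ is not aspherical.
- Gritschacher and Villarreal [GV] gave counterexamples for $q=3$, including all $2$-Engel groups of class $3$. They determined the homotopy type of $E(3,G)$ for the Burnside groups of exponent $3$ and for the unitriangular groups $U_4(\mathbb F_p)$.

These results leave open which homotopy types and fundamental groups can occur, how different stages $q$ constrain one another, and whether there is a usable criterion for asphericity.

### 1.2. New results

Write $\bigvee_{\mathbb N}K$ for the wedge of countably infinitely many copies of $K$.

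**Theorem A.** *Let $p$ be a prime, let $c\ge2$, and let $K_2,\dots,K_c$ be finite connected simplicial complexes. From these data one can compute a finite metabelian $p$-group $G$ of class $c$ such that, for every $q$ with $2\le q\le c$:*

1. *$B(q,G)$ has a connected regular covering space homotopy equivalent to $\bigvee_{\mathbb N}K_q$.*
2. *There is an exact sequence $1\to \ast_{\mathbb N}\,\pi_1K_q\to T(q,G)\to R_q\to1$ with $R_q$ torsion-free.*

*If $c=2$, then $G$ is a subgroup of a direct power of an extraspecial group of order $p^3$, namely $D_8$ when $p=2$.*

In particular, the universal covers satisfy
$$\widetilde{B(q,G)}\ \simeq\ \bigvee_{\mathbb N}\widetilde{K_q},$$
and $B(q,G)$ is aspherical if and only if $K_q$ is. For any finite group $G$, the space $\widetilde{B(q,G)}$ is homotopy equivalent to the universal cover of a finite complex. Theorem A says that, up to taking a countable wedge of copies, this is the only restriction.

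**Corollary B.** *Fix a prime $p$ and $q\ge2$. No algorithm decides, from the multiplication table of a finite metabelian $p$-group $G$ of class $q$, whether $B(q,G)$ is aspherical. In fact, neither the set of such $G$ with $B(q,G)$ aspherical nor the set with $B(q,G)$ not aspherical is recursively enumerable.*

Thus no effectively checkable family of obstructions accounts for all counterexamples to the question of [ACT], even among subgroups of powers of $D_8$.

**Corollary C.** *Fix a prime $p$.*

1. *As $G$ ranges over finite $p$-groups, the sets $\{q: B(q,G)\text{ is not aspherical}\}$ are exactly the finite subsets of $\{2,3,\dots\}$.*
2. *Let $q,n\ge2$ and let $A$ be a finitely generated abelian group. There is a finite $p$-group $G$ of class $q$ such that $T(q,G)$ is torsion-free, $\pi_iB(q,G)=0$ for $1<i<n$, and $\pi_nB(q,G)\cong\bigoplus_{\mathbb N}A$.*
3. *For each $q\ge2$ there is a finite $p$-group $G$ of class $q$ such that $\operatorname{colim}_{H\in \mathcal N_q(G)}H$ contains every finitely presented group. This colimit has unsolvable word problem, is not residually finite, and is not virtually torsion-free.*

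The counterexamples in [O14, O18, AV] are all detected by torsion in $T(2,G)$. Part 2 shows that this is not the only obstruction. It also shows that the first nonzero higher homotopy group can be torsion at a prime not dividing $|G|$.

The fundamental groups in Theorem A are infinite. The next theorem carries Okay's finite examples to every stage of the filtration.

**Theorem D.** *Let $S$ be extraspecial of order $p^{2n+1}$ with $n\ge2$. Let $q\ge2$, with $(p,q)\ne(3,3)$. There is a finite $p$-group $G$ of class $q$ with $E(q,G)\simeq E(2,S)$. Hence $T(q,G)\cong\mathbb Z/p$, and the universal cover of $B(q,G)$ is homotopy equivalent to a nonempty finite wedge of $n$-spheres. If $p=2$, then*
$$\pi_1B(q,G)\cong G\times\mathbb Z/2 .$$

The case $q=2$ of Theorem D is Okay's. We do not settle the case $(p,q)=(3,3)$ of that theorem.

### 1.3. Method and credit

We encode the face poset of $K$ in the commutators of a $p$-group, in the spirit of Mekler's construction [Me], and pass to the kernel of a coordinate sum. We then compare $B(q,G)$ with a coset poset in a graph product of cyclic groups.

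The wedge decomposition that results is a mod $p$ analogue of the description of level sets by Bestvina and Brady [BB]. We prove it by adding chambers one at a time, following Davis [Da]. The distinction between live and dead vertices comes from Meier, Meinert and VanWyk [MMV]. Lemma 4.1 is a linear analogue of Servatius's centralizer theorem [Se].

The main difficulty is that the finite group has many subgroups of small class besides those prescribed by $K$. Lemma 4.2 is what prevents them from changing the answer. It uses the fact that a set of faces with a lower bound has a meet, and a set of faces with an upper bound has a join.

## 2. Topological preliminaries

We identify a poset with its order complex and a simplicial set with its realization. We use three standard facts.

- Order-preserving maps $f\le g$ are homotopic.
- Quillen's Theorem A [Qu]: a functor is a homotopy equivalence if its comma categories over all objects, or under all objects, are contractible.
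- A connected graph of aspherical complexes with $\pi_1$-injective edge maps is aspherical [Ha, Theorem 1B.11].

Let $\mathcal F$ be a nonempty family of subgroups of a group $\Gamma$. Let $E(\Gamma,\mathcal F)$ be the simplicial set whose $n$-simplices are the tuples $(g_0,\dots,g_n)$ lying in one left coset of a member of $\mathcal F$. Faces delete entries and degeneracies repeat them. The group $\Gamma$ acts freely, with quotient
$$B(\Gamma,\mathcal F)=\bigcup_{H\in\mathcal F}BH .$$
Thus $E(q,G)=E(G,\mathcal N_q(G))$. Neither space changes if we add to $\mathcal F$ subgroups of its members.

The next lemma is standard; compare [AH, O18, GV].

**Lemma 2.1.**

(a) *If $\rho:\Gamma'\to\Gamma$ is a surjective homomorphism, then $E(\Gamma',\rho^{-1}\mathcal F)\to E(\Gamma,\mathcal F)$ is a homotopy equivalence.*

(b) *Suppose $\mathcal F$ is finite and closed under intersection, and let $\Gamma_0\le\Gamma$. Then $E(\Gamma_0,\{H\cap\Gamma_0:H\in\mathcal F\})$ is homotopy equivalent to the poset of those cosets $gH$, with $g\in\Gamma$ and $H\in\mathcal F$, that meet $\Gamma_0$.*

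*Proof.* (a) A set-theoretic section $s$ of $\rho$ induces a simplicial section. If $(g_0,\dots,g_n)$ is a simplex, all the $g_i$ and $s\rho(g_i)$ lie in one coset of a member of $\rho^{-1}\mathcal F$. So the simplices $(g_0,\dots,g_i,s\rho g_i,\dots,s\rho g_n)$ give a homotopy between the identity and $s\rho$.

(b) Send a simplex to the smallest coset of a member of $\mathcal F$ containing its entries. This is a functor from the category of simplices to the poset. The comma category over $gH$ is the category of simplices of the simplicial set of all tuples in the nonempty set $gH\cap\Gamma_0$. That simplicial set is contractible, so Quillen's Theorem A applies. ∎

Taking $\Gamma_0=\Gamma=G$ shows that $E(q,G)$ has the homotopy type of a finite complex. Hence $T(q,G)$ is torsion-free whenever $B(q,G)$ is aspherical.

**Lemma 2.2.** *Let a simplicial complex $Z$ be the union of finite subcomplexes $C_1,C_2,\dots$. Suppose each $A_i=C_i\cap(C_1\cup\dots\cup C_{i-1})$ is empty or contractible. Then each component of $Z$ is homotopy equivalent to the wedge of those components of the $C_i$ that it contains.*

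*Proof.* Replacing each $C_i$ by the list of its components preserves the hypothesis. So assume that all $C_i$ are connected. Each $C_i$ then either starts a new component or meets exactly one existing component. Components never merge. Restricting to one component, we may assume that $A_i$ is contractible for all $i>1$.

Put $Z_i=C_1\cup\dots\cup C_i$. We build compatible homotopy equivalences $Y_i\to Z_i$, surjective on vertices, starting with $Y_1=C_1$. Choose a vertex $a\in A_i$ and a vertex of $Y_{i-1}$ above it. Form $Y_i$ by gluing a new copy of $C_i$ to $Y_{i-1}$ at these vertices. Since $\{a\}\to A_i$ is a homotopy equivalence, the gluing lemma shows that $Y_i\to Z_i$ is one.

The map $\bigcup Y_i\to Z$ is therefore a weak equivalence, hence a homotopy equivalence. Choose a spanning tree in each copy of $C_i$. Their union is a tree in $\bigcup Y_i$, and collapsing it gives the required wedge, up to homotopy. ∎

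## 3. The groups

Fix a prime $p$ and write $\mathbb F=\mathbb F_p$. If an element $g$ of a group normalizes an abelian subgroup $A$, written additively, then
$$\gamma_k(\langle g\rangle A)=(g-1)^{k-1}A\qquad(k\ge2).\tag{3.1}$$
Indeed, $(g-1)A$ consists of commutators and is normal in $\langle g\rangle A$ with abelian quotient. This is the case $k=2$, and the rest follows by induction.

### 3.1. Building blocks

Let $\zeta$ be a primitive $p$-th root of unity, $R=\mathbb Z[\zeta]$ and $\lambda=\zeta-1$. Then $R/\lambda R=\mathbb F$. For $m\ge1$ put
$$Q_m=(R/\lambda^mR)\rtimes\langle t\rangle,$$
where $t$ has order $p$ and acts by multiplication by $\zeta$. This group has order $p^{m+1}$, and it is dihedral when $p=2$.

By (3.1), $\gamma_kQ_m=\lambda^{k-1}R/\lambda^mR$ for $2\le k\le m+1$. So $Q_m$ has class $m$. Its abelianization map is
$$\varepsilon:Q_m\to\mathbb F^2,\qquad rt^a\mapsto(r\bmod\lambda,\ a),$$
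with abelian kernel $M_m=\lambda R/\lambda^mR$.

**Lemma 3.1.** *Let $m\ge2$ and $H\le Q_m$. If $\varepsilon(H)=\mathbb F^2$, then $H=Q_m$. Otherwise $\gamma_mH=1$.*

*Proof.* The commutator subgroup of a finite $p$-group lies in its Frattini subgroup. This gives the first claim. Otherwise $H\le\langle g\rangle M_m$ for some $g$, and $g$ acts on $M_m$ by a power of $\zeta$. By (3.1), $\gamma_mH\subseteq\lambda^{m-1}M_m=0$. ∎

### 3.2. The group of a complex

Let $K$ be a finite connected simplicial complex. If $K$ is a point, replace it by an edge. Let $P$ be the poset of nonempty faces of $K$. Then $|P|\ge3$ and $P$ contains an incomparable pair. Put
$$V=\mathbb F^P,\qquad\chi(x)=\sum_{u\in P}x_u,\qquad V_0=\ker\chi .$$
Call a subspace $U\le V$ *isotropic* if, for every incomparable pair $u,v\in P$, the image of $U$ under $x\mapsto(x_u,x_v)$ has dimension at most $1$.

Fix $j\ge2$. List each two-element subset of $P$ once, as a pair $(u,v)$, and set
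$$m(u,v)=\begin{cases}j&\text{if $u,v$ are incomparable,}\\ j-1&\text{if $u,v$ are comparable.}\end{cases}$$
Define
$$G_j(K)=\Big\{\big(x,(g_{uv})\big)\in V_0\times\prod_{(u,v)}Q_{m(u,v)}\ :\ \varepsilon(g_{uv})=(x_u,x_v)\text{ for all }(u,v)\Big\}.$$
The projection $\rho:G_j(K)\to V_0$ is surjective, with abelian kernel $M=\prod M_{m(u,v)}$. So $G_j(K)$ is a finite metabelian $p$-group. Its multiplication table is computable from $p$, $j$ and $K$.

**Lemma 3.2.** *A subgroup $H\le G_j(K)$ has $\gamma_jH=1$ if and only if $\rho(H)$ is isotropic. The group $G_j(K)$ has class exactly $j$.*

*Proof.* We have $\gamma_jH=1$ if and only if the same holds for the projection of $H$ to each factor. This is automatic for $V_0$ and for the factors $Q_{j-1}$. By Lemma 3.1, it holds for the factor $Q_j$ indexed by $(u,v)$ exactly when $\rho(H)$ does not map onto $\mathbb F^2$ in the coordinates $u,v$. This proves the first claim.

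The class is at most $j$ by construction. Since $|P|\ge3$, the space $V_0$ maps onto every pair of coordinates. So $V_0$ is not isotropic, and the class is $j$. ∎

The factors indexed by comparable pairs are there to make the next proposition true.

**Proposition 3.3.** *If $q\ge2$ and $q\ne j$, then $B(q,G_j(K))$ is aspherical.*

*Proof.* Write $G=G_j(K)$. If $q>j$, then $B(q,G)=BG$. Suppose $q<j$, and let $H\in\mathcal N_q(G)$. Every factor $Q_{m(u,v)}$ has class at least $q$, so $H$ maps onto none of them. By Lemma 3.1, $\rho(H)$ has image of dimension at most $1$ in *every* pair of coordinates. Hence $\dim\rho(H)\le1$.

For $g\in G\setminus M$ define
$$M_g=\{a\in M:(g-1)^{q-1}a=0\},\qquad H_g=\langle g\rangle M_g .$$
By (3.1), $H_g\in\mathcal N_q(G)$. If $H\in\mathcal N_q(G)$ contains $g$, then $H=\langle g\rangle(H\cap M)$ by the first paragraph. Then (3.1) gives $H\cap M\le M_g$. So $H_g$ is the largest member of $\mathcal N_q(G)$ containing $g$.

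It follows that $H_{g'}=H_g$ whenever $g'\in H_g\setminus M$. Let $H_1,\dots,H_r$ be the distinct groups $H_g$. Their pairwise intersections lie in $M$. Thus $B(q,G)$ is obtained from $BM$ by attaching each $BH_i$ along $B(H_i\cap M)$. This is a tree of aspherical complexes with $\pi_1$-injective edge maps, so it is aspherical. ∎

## 4. The isotropic subspaces

Call a nonempty subset of $P$ *connected* if it is connected in the graph whose edges are the **incomparable** pairs. Components of subsets of $P$ are taken in this sense. The *support* of a vector in $V$, or of the line it spans, is the set of its nonzero coordinates.

Define a finite flag complex $L$ as follows.

- Its vertices are the one-dimensional subspaces $\ell\le V$ with connected support.
- Two vertices are adjacent if their supports are disjoint and each element of one support is comparable with each element of the other.

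We count $\varnothing$ as a simplex of $L$. The *coordinate vertices* are the lines $\mathbb Fe_u$ for $u\in P$. They span a full subcomplex of $L$, which is the barycentric subdivision $K'$ of $K$. For a simplex $\sigma$ put $V_\sigma=\bigoplus_{\ell\in\sigma}\ell\le V$.

**Lemma 4.1.**

(a) *A subspace of $V$ is isotropic if and only if it lies in some $V_\sigma$.*

(b) *If $x=\sum_{\ell\in\sigma}y_\ell$ with $y_\ell\in\ell$, then the nonzero $y_\ell$ are the restrictions of $x$ to the components of its support. In particular, they depend only on $x$.*

*Proof.* (a) If $u,v$ are incomparable, at most one vertex of $\sigma$ has support meeting $\{u,v\}$. So $V_\sigma$ is isotropic.

Conversely, let $U$ be isotropic. Let $I$ be the set of $u$ for which the functional $x\mapsto x_u$ is nonzero on $U$. For incomparable $u,v\in I$, the two functionals are proportional on $U$. Hence, for each component $J$ of $I$, the projection of $U$ to $\mathbb F^J$ is a line with support $J$. These lines form a simplex $\sigma$, and $U\le V_\sigma$.

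(b) The supports of the nonzero $y_\ell$ are connected and disjoint. No incomparable pair joins two of them. So they are the components of the support of $x$. ∎

**Lemma 4.2.** *Let $\ell$ be a vertex of $L$ that is neither isolated nor a coordinate vertex. There is a coordinate vertex $o(\ell)$ such that $\sigma\cup\{o(\ell)\}$ is a simplex for every simplex $\sigma$ containing $\ell$.*

*Proof.* Let $I$ be the support of $\ell$. It is connected and has at least two elements. So each element of $I$ is incomparable with another element of $I$.

Let $N$ be the set of elements of $P\setminus I$ comparable with every element of $I$. The support of every neighbour of $\ell$ lies in $N$, so $N\ne\varnothing$.

An element of $N$ cannot lie below one member of an incomparable pair and above the other. Since $I$ is connected, each element of $N$ is therefore below all of $I$ or above all of $I$. We choose a face $z\in P$ as follows.

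- If some element of $N$ is below $I$, let $z=\bigcap_{u\in I}u$. This is a nonempty face of $K$. The elements of $N$ below $I$ are at most $z$, and the others are greater than $z$.
- Otherwise all elements of $N$ are above $I$. Let $z=\bigcup_{u\in I}u$. This is a face of $K$, because it is contained in every element of $N$.

In both cases $z$ is comparable with, or equal to, every element of $I\cup N$. Hence $z\notin I$, so $z\in N$. Moreover, a connected subset of $N$ either equals $\{z\}$ or avoids $z$. Thus $o(\ell)=\mathbb Fe_z$ is adjacent to $\ell$ and to every other neighbour of $\ell$. Since $L$ is flag, the lemma follows. ∎

Call a vertex $\ell$ *live* if $\chi(\ell)\ne0$, and *dead* otherwise. Coordinate vertices are live. Call a simplex *live* if it contains at least one live vertex. Let $\Lambda$ be the poset of live simplices.

**Lemma 4.3.**

(a) *The coordinate vertices lie in one component of $\Lambda$, which is homotopy equivalent to $K$. All other components are contractible.*

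(b) *For each nonempty simplex $\tau$ of $L$, the poset $\Lambda_\tau=\{\sigma\in\Lambda:\sigma\cap\tau\ne\varnothing\}$ is empty or contractible.*

*Proof.* (a) Let $L^+$ be the full subcomplex on the live vertices. Deleting the dead vertices from each live simplex deforms $\Lambda$ onto the poset of nonempty simplices of $L^+$.

Now remove from $L^+$, one at a time, the vertices that are neither coordinate vertices nor isolated in $L$. When $\ell$ is removed, its link in the remaining full subcomplex is a cone with apex $o(\ell)$. So the removal does not change the homotopy type. What remains is the disjoint union of $K'$ and some isolated points.

(b) If $\tau$ is a single dead isolated vertex, then $\Lambda_\tau$ is empty. Assume otherwise. Then no dead vertex of $\tau$ is isolated.

Map $\Lambda_\tau$ to the contractible poset of nonempty faces of $\tau$ by $\sigma\mapsto\sigma\cap\tau$. By Quillen's Theorem A, it suffices to show that
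$$F_\kappa=\{\sigma\in\Lambda:\sigma\supseteq\kappa\}$$
is contractible for each nonempty $\kappa\subseteq\tau$. If $\kappa$ is live, it is the least element of $F_\kappa$. If not, choose $\ell\in\kappa$. This vertex is dead, so it is neither a coordinate vertex nor isolated. By Lemma 4.2, $\kappa\cup\{o(\ell)\}$ lies in $F_\kappa$, and
$$\sigma\ \subseteq\ \sigma\cup\{o(\ell)\}\ \supseteq\ \kappa\cup\{o(\ell)\}$$
contracts $F_\kappa$. ∎

## 5. A coset poset in a graph product

Regard each vertex $\ell$ of $L$ as a cyclic group of order $p$. Let $W$ be their graph product: the free product of these groups, modulo the relations that adjacent ones commute.

For a simplex $\sigma$, let $W_\sigma$ be the subgroup generated by its vertices. Mapping $W$ to the direct sum of all the vertex groups shows that $W_\sigma\cong\bigoplus_{\ell\in\sigma}\ell$ and $W_\sigma\cap W_{\sigma'}=W_{\sigma\cap\sigma'}$.

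The inclusions $\ell\le V$ define a surjective homomorphism $\theta:W\to V$. It maps $W_\sigma$ isomorphically onto $V_\sigma$. By Lemma 4.1(b),
$$\theta\text{ is injective on the set }\bigcup_\sigma W_\sigma.\tag{5.1}$$
Put $W_0=\theta^{-1}(V_0)$. Let $D$ be the poset of all cosets $wW_\sigma$. Let $D_0\subseteq D$ consist of the cosets that meet $W_0$. Thus
$$wW_\sigma\in D_0\iff w\in W_0\ \text{ or }\ \sigma\text{ is live}.\tag{5.2}$$

We use Green's normal form theorem [Gr]. A *syllable* is a nontrivial element of a vertex group. A word in syllables is *reduced* if, between any two syllables from the same vertex $\ell$, there is a syllable from a vertex that is neither equal nor adjacent to $\ell$. The theorem says that every $w\in W$ is represented by a reduced word, unique up to repeatedly interchanging consecutive syllables from adjacent vertices.

Let $|w|$ be the length of a reduced word for $w$. Let $\tau(w)$ be the set of vertices that supply the last syllable of some reduced word for $w$.

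**Lemma 5.1.** *The set $\tau(w)$ is a simplex of $L$, and it is nonempty if $w\ne1$. If $\sigma\cap\tau(w)\ne\varnothing$, then $wW_\sigma$ contains an element shorter than $w$. Otherwise $w$ is the unique shortest element of $wW_\sigma$.*

*Proof.* Syllables from two distinct nonadjacent vertices occur in the same relative order in all reduced words for $w$. So two such vertices cannot both lie in $\tau(w)$. Since $L$ is flag, $\tau(w)$ is a simplex. It is clearly nonempty if $w\ne 1$.

If $\ell\in\sigma\cap\tau(w)$, deleting a final syllable from $\ell$ gives a shorter element of $wW_\sigma$.

Suppose $\sigma\cap\tau(w)=\varnothing$, and let $z\in W_\sigma$. Concatenate reduced words for $w$ and $z$. If the result were not reduced, then for some $\ell\in\sigma$ the last $\ell$-syllable of $w$ could be moved to the end of $w$. This would give $\ell\in\tau(w)$. Hence $|wz|=|w|+|z|$. ∎

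**Proposition 5.2.** *Some component of $D_0$ is homotopy equivalent to $\bigvee_{\mathbb N}K$. The group $\ker\theta$ is torsion-free.*

*Proof.* There are finitely many elements of each length, so we can list $W$ as $w_1=1,w_2,\dots$ in order of nondecreasing length. For $w\in W$, let $C(w)$ be the order complex of the set of cosets in $D_0$ that contain $w$. Every chain in $D_0$ lies in some $C(w)$: take $w$ in its smallest member. Put
$$A_i=C(w_i)\cap\bigcup_{k<i}C(w_k).$$
A chain in $C(w_i)$ lies in $A_i$ if and only if its smallest member contains some $w_k$ with $k<i$. Equivalently, each of its members contains such an element. By Lemma 5.1, $A_i$ is the order complex of
$$\{w_iW_\sigma\in D_0:\ \sigma\cap\tau(w_i)\ne\varnothing\}.$$
Identify $w_iW_\sigma$ with $\sigma$, and use (5.2). There are two cases.

*Case 1: $w_i\in W_0$.* Then $C(w_i)$ is the poset of all simplices of $L$, including $\varnothing$, so it is contractible. For $i>1$, the poset $A_i$ is contracted by
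$$\sigma\ \supseteq\ \sigma\cap\tau(w_i)\ \subseteq\ \tau(w_i).$$

*Case 2: $w_i\notin W_0$.* Then $C(w_i)\cong\Lambda$ and $A_i\cong\Lambda_{\tau(w_i)}$. By Lemma 4.3(b), $A_i$ is empty or contractible.

By Lemmas 2.2 and 4.3(a), every component of $D_0$ is homotopy equivalent to a wedge of copies of $K$. We now find one with infinitely many copies.

Let $C^\circ(w)$ be the component of $C(w)$ containing the cosets $wW_{\{\ell\}}$ for coordinate vertices $\ell$. If $y$ lies in a coordinate vertex group $\ell$, then $C^\circ(w)$ and $C^\circ(wy)$ share the point $wW_{\{\ell\}}$. So a single component of $D_0$ contains $C^\circ(w)$ for every $w$ in the subgroup generated by the coordinate vertex groups.

Take incomparable $u,v\in P$. The elements $(e_ue_v)^{pk}e_u\in W$, for $k\ge0$, lie in this subgroup. They are distinct by the normal form theorem, and $\chi\theta$ takes the value $1$ on each. Each therefore contributes a copy of $K$ to the wedge. This proves the first claim.

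For the second claim, run the same argument on $D$. Now Case 1 describes every step, so $D$ is contractible. It is also finite-dimensional. The stabilizer in $W$ of $wW_\sigma$ is $wW_\sigma w^{-1}$, on which $\theta$ is injective. So $\ker\theta$ acts freely on the poset $D$, and hence on its order complex. It is therefore torsion-free. ∎

## 6. Proof of Theorem A

**Proposition 6.1.** *Let $G=G_q(K)$. Then $B(q,G)$ has a connected regular cover $X\simeq\bigvee_{\mathbb N}K$. Moreover, $X$ is a regular cover of $E(q,G)$ with torsion-free deck group.*

*Proof.* Put $H_\sigma=\rho^{-1}(V_\sigma\cap V_0)$. By Lemmas 3.2 and 4.1(a), $\mathcal N_q(G)$ consists exactly of the subgroups of the groups $H_\sigma$. So
$$B(q,G)=B(G,\{H_\sigma\}).$$
Form the fibre product
$$\Gamma=\{(g,w)\in G\times W_0:\ \rho(g)=\theta(w)\}.$$
Both of its projections are surjective. Let $\Gamma_\sigma\le\Gamma$ be the preimage of $W_\sigma\cap W_0$.

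The projection $\Gamma\to G$ maps $\Gamma_\sigma$ onto $H_\sigma$. By (5.1), it is injective on $\bigcup_\sigma\Gamma_\sigma$. It therefore induces a bijection $\bigcup_\sigma(\Gamma_\sigma)^n\to\bigcup_\sigma (H_\sigma)^n$ for every $n$. These bijections form an isomorphism of simplicial sets
$$B(\Gamma,\{\Gamma_\sigma\})\ \cong\ B(q,G).$$
Hence $\widehat X=E(\Gamma,\{\Gamma_\sigma\})$ is a principal $\Gamma$-cover of $B(q,G)$, possibly disconnected. Its quotient by $\ker(\Gamma\to G)\cong\ker\theta$ is $E(q,G)$.

By the two parts of Lemma 2.1,
$$\widehat X\ \simeq\ E\big(W_0,\{W_\sigma\cap W_0\}\big)\ \simeq\ D_0 .$$
By Proposition 5.2, some component $X$ of $\widehat X$ is homotopy equivalent to $\bigvee_{\mathbb N}K$. It is a connected regular cover of both $B(q,G)$ and $E(q,G)$. Its deck group over $E(q,G)$ is its stabilizer in $\ker\theta$, which is torsion-free. ∎

*Proof of Theorem A.* Let
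$$G=G_2(K_2)\times\cdots\times G_c(K_c).$$
This is a computable finite metabelian $p$-group of class $c$. A tuple in a direct product generates a subgroup of class less than $q$ if and only if each of its projections does. Therefore
$$B(q,G)=\prod_jB(q,G_j(K_j)),\qquad E(q,G)=\prod_jE(q,G_j(K_j)).$$
Fix $q$ with $2\le q\le c$. By Proposition 3.3, the factors with $j\ne q$ are aspherical. Take their universal covers, and take the cover $X$ of Proposition 6.1 for the factor $j=q$. The product is a connected regular cover of $B(q,G)$ homotopy equivalent to $\bigvee_{\mathbb N}K_q$. This proves part 1.

This product is also a regular cover of $E(q,G)$. Its deck group $R_q$ is the product of the torsion-free deck group from Proposition 6.1 and the groups $T(q,G_j(K_j))$ for $j\ne q$. The latter are torsion-free by the remark after Lemma 2.1. This proves part 2.

If $c=2$, then $G$ is a subgroup of a product of elementary abelian groups and copies of $Q_2$. So it embeds in a direct power of $Q_2$, which is extraspecial of order $p^3$. ∎

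## 7. Proofs of the corollaries

*Proof of Corollary B.* Collins and Miller [CM] proved that there is a finite presentation whose presentation $2$-complex $Y$ is aspherical and whose group $\pi$ has unsolvable word problem. They deduced that asphericity of finite $2$-complexes is undecidable. With Theorem A, this already gives the first assertion.

For the stronger assertion, note that the set of words trivial in $\pi$ is recursively enumerable. So the set of words nontrivial in $\pi$ is not. Note also that $\pi$ is torsion-free. We associate two complexes to a word $w$.

Let $Y_w$ be obtained from $Y$ by attaching a cylinder $S^1\times[0,1]$ along the loop $w$ at both ends. If $w\ne1$ in $\pi$, then $w$ has infinite order. In that case $Y_w$ is a graph of aspherical complexes with $\pi_1$-injective edge maps. If $w=1$, then $Y_w\simeq Y\vee S^1\vee S^2$. Thus
$$Y_w\text{ is aspherical}\iff w\ne1 .$$

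Since $Y$ is aspherical, $\pi_2(Y\vee S^2)$ is the free $\mathbb Z\pi$-module on the class $[S^2]$. Let $Y'_w$ be obtained from $Y\vee S^2$ by attaching a $3$-cell along $(2-w)[S^2]$. If $w=1$, then $Y'_w\simeq Y$. If $w\ne1$, then
$$\pi_2Y'_w\cong\mathbb Z\pi/\mathbb Z\pi(2-w)\cong\mathbb Z\pi\otimes_{\mathbb Z[w^{\pm1}]}\mathbb Z[\tfrac12],$$
where $w$ acts on $\mathbb Z[\frac12]$ by $2$. This is nonzero, because $\mathbb Z\pi$ is a nonzero free right $\mathbb Z[w^{\pm1}]$-module. Thus
$$Y'_w\text{ is not aspherical}\iff w\ne1 .$$

The attaching maps can be written down as simplicial maps from $w$. Using simplicial mapping cylinders, one computes finite simplicial complexes homotopy equivalent to $Y_w$ and $Y'_w$. Now apply the computable construction $K\mapsto G_q(K)$ and Proposition 6.1. An enumeration of either set in the corollary would give an enumeration of the words nontrivial in $\pi$, which is impossible. ∎

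*Proof of Corollary C.*

1. If $G$ is a finite $p$-group, then $B(q,G)=BG$ once $q$ exceeds its class. So the set is finite. Conversely, let $\Sigma\subseteq\{2,3,\dots\}$ be finite. Apply Theorem A with $c=\max(\Sigma\cup\{2\})$, taking $K_q=S^2$ for $q\in\Sigma$ and $K_q$ an edge otherwise.

2. Apply Theorem A with $c=q$, taking $K_q$ to be a finite simply connected Moore complex whose only nonzero reduced homology group is $H_n\cong A$. The universal cover of $B(q,G)$ is then homotopy equivalent to $\bigvee_{\mathbb N}K_q$, and the Hurewicz theorem gives the homotopy groups. By part 2 of Theorem A, $T(q,G)$ is torsion-free.

3. By Higman [Hi], some finitely presented group contains every finitely presented group. Apply Theorem A with $c=q$ and with $\pi_1K_q$ equal to this group. It embeds in $\pi_1B(q,G)$. The colimit therefore contains a finitely presented group with unsolvable word problem, a group that is not residually finite, and finite groups of unbounded order. The last three assertions follow. ∎

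## 8. Proof of Theorem D

In this section let $V=S/Z(S)$, with the symplectic form $\omega$ given by commutators. Let $\mathcal I$ be the family of subspaces on which $\omega$ vanishes. A subgroup of $S$ is abelian if and only if its image lies in $\mathcal I$. So Lemma 2.1(a) gives $E(2,S)\simeq E(V,\mathcal I)$.

We construct a finite $p$-group $G$ of class $q$ and a surjection $\rho:G\to V$ such that
$$\gamma_qH=1\iff\rho(H)\in\mathcal I\qquad\text{for all }H\le G.\tag{8.1}$$
For $q=2$, take $G=S$. Assume from now on that $q\ge3$.

**Construction.** For $1\le i<q$, let $c_i:V^{\otimes q}\to V^{\otimes(q-2)}$ contract the factors $i$ and $i+1$ using $\omega$. Put $J=\bigcap_i\ker c_i$. Let $\mathcal A$ be the quotient of the tensor algebra of $V$ by the ideal $J\oplus\bigoplus_{k>q}V^{\otimes k}$. This is a finite graded algebra. Set
$$G=1+\mathcal A_{\ge1},$$
and let $\rho:G\to V$ take the component of degree one. Then $G$ is a finite $p$-group and $\rho$ is a surjective homomorphism.

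For $a\in\mathcal A_{\ge i}$ and $b\in\mathcal A_{\ge1}$, with $i\ge1$, the group commutator of $1+a$ and $1+b$ is congruent to $1+ab-ba$ modulo $\mathcal A_{\ge i+2}$. Hence $\gamma_{q+1}G=1$. By induction, left-normed commutators of length $q$ satisfy
$$[g_1,\dots,g_q]=1+[\rho g_1,\dots,\rho g_q]_{\mathrm{Lie}},$$
where $[a,b]_{\mathrm{Lie}}=ab-ba$. So $\gamma_qH=1$ if and only if $J$ contains every left-normed Lie bracket of length $q$ with entries in $U=\rho(H)$.

**Proof of (8.1).** If $U\in\mathcal I$, then $U^{\otimes q}\subseteq J$, so $\gamma_qH=1$.

Otherwise choose $x,y\in U$ with $\omega(x,y)=1$. Suppose a linear combination of words of length $q$ in $x,y$ lies in $J$. Applying the maps $c_i$ shows that $a\,xy\,b$ and $a\,yx\,b$ have equal coefficients, for all words $a,b$. So the coefficient of a word depends only on how many times $y$ occurs in it. We exhibit a bracket for which this fails.

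If $q=3$, then $p\ne3$, and
$$[y,x,x]_{\mathrm{Lie}}=yxx-2xyx+xxy\notin J .$$
If $q\ge4$, let
$$z=[y,\underbrace{x,\dots,x}_{q-2}]_{\mathrm{Lie}}=\sum_{i=0}^{q-2}(-1)^i\binom{q-2}{i}x^iyx^{q-2-i}.$$
In $zy-yz$, the word $x^{q-2}y^2$ has coefficient $\pm1$. The word $xy^2x^{q-3}$ begins and ends with $x$, so it has coefficient $0$. Thus $[z,y]_{\mathrm{Lie}}\notin J$. This proves (8.1). Since $V\notin\mathcal I$, the class of $G$ is exactly $q$.

**Conclusion.** For every $q$ in the theorem, (8.1) and Lemma 2.1(a) give
$$E(q,G)\simeq E(V,\mathcal I)\simeq E(2,S).$$
By Okay's results quoted in §1.1, this space has fundamental group $\mathbb Z/p$, and its universal cover is homotopy equivalent to a finite wedge of $n$-spheres. The wedge is nonempty, because a finite aspherical complex has torsion-free fundamental group.

Finally let $p=2$. Squaring in $S$ defines a quadratic form $f:V\to\mathbb F_2$ with
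$$f(x+y)=f(x)+f(y)+\omega(x,y).$$
By (8.1), $f\rho$ restricts to a homomorphism on every member of $\mathcal N_q(G)$. These restrictions define a homomorphism
$$\alpha:\pi_1B(q,G)=\operatorname*{colim}_{H\in\mathcal N_q(G)}H\to\mathbb Z/2 .$$
If $\alpha$ vanished on $\ker\psi=T(q,G)\cong\mathbb Z/2$, then $f\rho$ would be a homomorphism on $G$. This is false, since $\omega\ne0$. So $(\psi,\alpha):\pi_1B(q,G)\to G\times\mathbb Z/2$ is injective. Both groups have order $2|G|$, so it is an isomorphism. ∎
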